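\documentclass{article}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\node}[1]{\langle #1 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Succinct Universal Tree Is Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal trees underlie the quasipolynomial value iteration algorithms for parity games. The size $u(n,h)$ of the smallest $(n,h)$-universal tree is known to lie between $B$ and $nB$, where $B=\binom{\floor{\log n}+h-1}{\floor{\log n}}$. Fijalkow conjectured that the succinct tree giving the upper bound is the smallest one.

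We refute this conjecture, already for $n=10$ and $h=9$, and we show that both known bounds are off by a power of $n$. For a constant $C$, all $n\ge C$ and all $h\ge C\log n$, we prove
\[
n^{1/4}B/h\ \le\ u(n,h)\ \le\ h\,n^{15/16}B .
\]
The conjecture does hold asymptotically for very tall trees: if $n+1$ is a power of two and $h/(n\log n)\to\infty$, the succinct tree is optimal up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}

Soon after Calude et al.~\cite{CJKLS17} solved parity games in quasipolynomial time, Jurdzi\'nski and Lazi\'c~\cite{JL17} did so by value iteration over a small set of values. Fijalkow~\cite{Fij18} isolated what is required of this set: it should be the set of leaves of an \emph{$(n,h)$-universal tree}, an ordered tree of height $h$ containing all those with at most $n$ leaves. Here $n$ counts vertices and $2h$ counts priorities. Czerwi\'nski et al.~\cite{CDFJLP19} then showed that such a tree is present in every separating automaton. The least size $u(n,h)$ of a universal tree thus measures a whole family of algorithms, see also~\cite{CF18,CFGO22}. Polynomial time algorithms based on other methods have been announced in 2026, see~\cite{Com26} and the references there. They do not determine $u(n,h)$, which is our subject.

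\vskip1em
Logarithms are binary, and throughout we write
\[
p=\floor{\log n},\qquad B=\binom{p+h-1}{p}.
\]
To our knowledge, the best bounds so far are
\[
B\le g(n,h)\le u(n,h)\le f(n,h)\le nB .
\]
The functions $f$ and $g$ come from~\cite{Fij18}, and the last inequality is due to Parys and Wi\k{a}cek~\cite{PW23}. The upper bound $f$ is the size of the \emph{succinct tree}, Fijalkow's version of the construction in~\cite{JL17}. He conjectured that $u=f$. For $h=2$ this is the theorem of Albert, Engen, Pantone and Vatter~\cite{AEPV18} on universal layered permutations.

\vskip1em
We show that the conjecture is false, and that $g$ is not the answer either. The picture is clearest when $h/\log n\to\infty$ and $h=n^{o(1)}$. In this range $g=n^{o(1)}B$ and $f=n^{1+o(1)}B$, whereas we prove
\[
n^{1/4-o(1)}B\ \le\ u(n,h)\ \le\ n^{15/16+o(1)}B .
\]
Some restriction on the height is needed to gain a power of $n$ over $f$ for all $n$. Indeed, when $n+1$ is a power of two, we prove that the succinct tree is within a factor $O(\log n)$ of optimal for $h=\Theta(n)$, and asymptotically optimal for $h/(n\log n)\to\infty$.

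\section{Definitions}

A \emph{tree} of height $0$ is a leaf. A tree of height $k\ge1$ is a finite, possibly empty, sequence of non-empty trees of height $k-1$, its children. We identify a node with the tree below it, and call its height its \emph{level}. The \emph{size} $|T|$ is the number of leaves. For trees $S,T$ of the same height, $ST$ is the concatenation of the two sequences, and $\node{S}$ is the tree whose only child is $S$. A \emph{forest} is a finite list of trees of the same height.

A leaf embeds in a leaf, and $t$ \emph{embeds} in $T$, written $t\preceq T$, if the children of $t$ embed one by one in a subsequence of the children of $T$. A forest \emph{contains} $t$ if $t$ embeds in one of its members. A tree of height $h$ is \emph{$(n,h)$-universal}, or just $n$-universal, if all trees of height $h$ and size at most $n$ embed in it. It is enough to check size exactly $n$. For real $x\ge0$, we let $U_x(k)$ be a smallest $(\floor{x},k)$-universal tree. Concatenating the children of a universal tree shows that $u(n,h)\le u(n,h+1)$.

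\vskip1em
Given trees $L(\ell),R(\ell)$ of height $\ell$ for each $\ell\ge1$, the \emph{spine} with these left and right \emph{flanks} is the family of trees defined by
\[
S(0)=\text{a leaf},\qquad S(k)=L(k)\,\node{S(k-1)}\,R(k).
\]
Choosing a leaf of a tree $t$, which we call the \emph{pivot}, presents $t$ in this form. Its flanks at level $\ell$ consist of the children of the pivot's ancestor at level $\ell$ that lie strictly to the left, respectively to the right, of the path to the pivot. If each flank of $t$ embeds in the corresponding flank of $S$, then $t$ embeds in $S$.

\vskip1em
The succinct tree $F_n$ is the spine with flanks $F_{\floor{n/2}}$ and $F_{n-1-\floor{n/2}}$, where $F_0$ is empty. Taking a middle leaf as pivot shows that it is $n$-universal. Its size is~\cite{PW23}
\begin{equation}\label{eq:f}
f(n,h)=\sum_{i=1}^n\binom{\floor{\log i}+h-1}{\floor{\log i}},\qquad\text{so that}\qquad \frac{nB}{4h}\le f(n,h)\le nB .
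\end{equation}
The lower bound $g(n,h)$ counts the $h$-tuples of positive integers with product at most $n$. Hence $g(n,h)\le n^s\zeta(s)^h$ for all $s>1$. Taking $2^s=h/p$ gives $g(n,h)\le h\,n^{o(1)}B$ when $h/\log n\to\infty$.

\vskip1em
For a set $\beta$ of levels, let $D_\beta$ be the tree in which the nodes at levels in $\beta$ have two children and the other internal nodes have one. Its size is $2^{|\beta|}$, and its height will be clear from the context. The next lemma is the binary case of Fijalkow's counting argument, and a form of the Sauer--Shelah--Pajor lemma.

\begin{lemma}\label{lem:count}
A forest with $W$ leaves contains at most $W$ of the trees $D_\beta$.
\end{lemma}

\begin{proof}
It suffices to treat a single tree $T$, by induction on its height $k$. Let $\beta\subseteq[1,k-1]$. Then $D_\beta\preceq T$ when at least one child of $T$ contains $D_\beta$, and $D_{\beta\cup\{k\}}\preceq T$ when at least two do, and in no other case. So the count for $T$ is at most the sum of the counts for its children.
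\end{proof}

\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:small} gives a small counterexample to the conjecture. Section~\ref{sec:bounds} proves the new upper bound, then the new lower bound. Section~\ref{sec:tall} deals with very tall trees.

\section{A small counterexample}\label{sec:small}

In the succinct tree, each level has its own flanks. We save leaves by letting one flank work for two levels.

\begin{theorem}\label{thm:small}
We have $u(10,9)\le691<694=f(10,9)$. Moreover, $u(10,h)\le(5/6+o(1))f(10,h)$ as $h\to\infty$.
\end{theorem}

\begin{proof}
Let $A$ be the spine with left flanks $F_2F_1$ and right flanks $F_1$. Let $A'$ be the spine with left flanks $F_1$ and right flanks $F_2$. Both are $4$-universal.

We claim that every tree with five leaves embeds in $A$ or in $A'$. Let $w_i$ be the level of the lowest common ancestor of its leaves $i$ and $i+1$.
\begin{itemize}
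\item If $w_2<w_3$, take leaf $2$ as pivot. Leaf $3$ is alone in its flank, so each right flank has at most two leaves, and the tree embeds in $A'$.
\item If $w_2\ge w_3$, take leaf $4$ as pivot. Leaves $2$ and $3$ lie in different flanks, or in different children of the same flank. So each left flank embeds in $F_2F_1$, and the tree embeds in $A$.
\end{itemize}
In particular $A(k)A'(k)$ is $5$-universal. So is
\[
H=F_2(k+1)\,\node{A(k)A'(k)}\,F_2(k+1),
\]
as we see by sending the child containing the third leaf to $A(k)A'(k)$.

\vskip1em
The tree $F_{10}(h)$ has left flanks $F_5$ and right flanks $F_4$. Choose a set of levels $k<h$, no two consecutive, and call them special. For each special $k$, replace the left flank at level $k+1$ by $H$, the left flank at level $k$ by $A'(k)$, and the right flank at level $k$ by $A(k)$. All flanks remain $4$-universal, and the left flanks at non-special levels remain $5$-universal.

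Let $t$ have ten leaves. Pivot $6$ gives an embedding unless leaves $1,\dots,5$ form a single flank $t_0$ at a special level $k$, with $t_0\not\preceq A'(k)$. Pivot $5$ gives an embedding unless leaves $6,\dots,10$ form a single flank $t_1$ which does not embed in the right flank at its level. Suppose both pivots fail. Both levels are that of the lowest common ancestor of leaves $5$ and $6$, so $t$ consists of the node $t_0t_1$ at level $k$ with a path above it. By the claim, $t_0\preceq A(k)$ and $t_1\preceq A'(k)$. Hence $t_0t_1$ embeds in the node $A(k)A'(k)$ of $H$. The modified tree is therefore $10$-universal.

\vskip1em
We have $f(4,k)=1+2k+k(k+1)/2$ and $|A(k)|+|A'(k)|=f(5,k)+3k+1$. So a special level $k$ saves
\[
f(4,k)-2(3k+1)=(k^2-7k-2)/2
\]
leaves. For $h=9$, the level $k=8$ saves three. Making all even levels special saves $h^3/12+O(h^2)$ leaves, out of $f(10,h)=h^3/2+O(h^2)$.
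\end{proof}

\section{Bounds on universal trees}\label{sec:bounds}

\subsection{Smaller universal trees}

We now carry out the same idea on a larger scale, with one set of leaves working for nine levels.

\begin{theorem}\label{thm:upper}
There is a constant $s_0$ such that for all real $s\ge s_0$ and all $n,h\ge1$,
\[
u(n,h)\le 2^{10}\,n^s\bigl(1-2^{15/16-s}\bigr)^{-h}.
\]
\end{theorem}

Set
\[
K=2^{10},\qquad c=2^{15/16},\qquad\gamma=2^s/c,\qquad\mu=(1-1/\gamma)^{-1}.
\]
In the proof, $o(1)$ refers to $s\to\infty$, and both $o(\cdot)$ and $O(\cdot)$ are uniform in $n$ and $h$. The \emph{cost} of a family of trees $T(k)$ is $\|T\|=\sup_{k\ge1}|T(k)|/\mu^k$. Since $\sum_{\ell=1}^k\mu^\ell=\gamma(\mu^k-1)$, a spine $S$ with flanks $L,R$ satisfies
\begin{equation}\label{eq:spine}
|S(k)|\le\gamma z\mu^k\quad\text{for all }k\ge0,\qquad\text{whenever } z\ge\max(1,\|L\|+\|R\|).
\end{equation}

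We prove $\|U_n\|\le Kn^s$ by induction on $n$. The number $B\gamma^{-p}$ is a term in the binomial series of $\mu^h$, so $B\le\gamma^p\mu^h\le n^s\mu^h$. Together with~\eqref{eq:f}, this settles the case $n<K$.

Let $n\ge K$, and assume $\|U_x\|\le Kx^s$ for all real $0\le x<n$. Set
\[
b=n/2^9,\qquad a=(\ln3)/s,\qquad m=(1-a)b,\qquad m'=(1+a)b .
\]
Thus $m^s\le b^s/3$ and $m'^s\le3b^s$. We take $s_0$ large enough that $an\le b/10$.

We build two trees. The first is an undersized version of the succinct construction. The trees that it misses are very balanced, and the second tree takes care of those.

\subsubsection*{The first tree}

Let $J_0=U_m$, and let $J_i$ be the spine both of whose flanks are $J_{i-1}$. By~\eqref{eq:spine},
\begin{equation}\label{eq:J}
\|J_9\|\le(2\gamma)^9Km^s\le\tfrac13(2/c)^9Kn^s .
\end{equation}
A tree is \emph{$0$-heavy} if it has more than $m$ leaves. It is \emph{$i$-heavy} if one of its internal nodes, possibly the root, is a concatenation of two $(i-1)$-heavy trees. This is a variant of the Strahler number, whose use for universal trees goes back to~\cite{DJT20}.

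\begin{lemma}\label{lem:light}
A tree $t$ of height $k$ which is not $i$-heavy embeds in $J_i(k)$.
\end{lemma}

\begin{proof}
We use induction on $i$, then on $k$. The cases $i=0$ and $k=0$ are clear. If $t$ is not $(i-1)$-heavy, it embeds in $J_{i-1}(k)\preceq J_i(k)$. Otherwise write $t=t'\node{v}t''$, where $t'\node{v}$ is the shortest $(i-1)$-heavy prefix of $t$. Then $t'$ is not $(i-1)$-heavy. As $t$ is not $i$-heavy, $t''$ is not $(i-1)$-heavy and $v$ is not $i$-heavy. Hence $t\preceq J_{i-1}(k)\node{J_i(k-1)}J_{i-1}(k)$.
\end{proof}

Now let $t$ be $9$-heavy with $|t|\le n$. Unfolding the definition gives trees $t_\rho$ indexed by the binary words of length at most $9$. The empty word indexes $t$, and $t_{\rho0}t_{\rho1}$ is a node of $t_\rho$. We call the $2^9$ trees $t_\rho$ with $|\rho|=9$ the \emph{blocks}. They are disjoint and each has more than $m$ leaves. Consequently
\begin{equation}\label{eq:balanced}
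\text{at most $b/10$ leaves lie outside the blocks,}\qquad |t_\rho|\le2^ib+b/10\ \text{ if }|\rho|=9-i .
\end{equation}

\subsubsection*{One-sided spines}

For each binary word $\sigma$ of length at most $8$ we define a family $P_\sigma$. For the empty word it is $U_{m'}$. For $|\sigma|=i-1$, put $V_i=U_{2^ib/3}$, and let
\begin{itemize}
\item $P_{0\sigma}$ be the spine with left flanks $P_\sigma V_i$ and right flanks $V_i$;
\item $P_{1\sigma}$ be the spine with left flanks $V_i$ and right flanks $V_iP_\sigma$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
Let $|\rho\sigma|=9$ and $|\sigma|\le8$, and let $k$ be the height of $t_\rho$. If $|t_{\rho\sigma}|\le m'$, then $t_\rho\preceq P_\sigma(k)$.
\end{lemma}

\begin{proof}
We use induction on $i=|\sigma|$, the case $i=0$ being clear. By symmetry let $\sigma=0\sigma'$. Let $\ell$ be the level of the node $t_{\rho0}t_{\rho1}$, so that $t_{\rho0}\preceq P_{\sigma'}(\ell)$ by induction. Take a middle leaf of $t_{\rho1}$ as pivot. The left flank of $t_\rho$ at level $\ell$ then begins with $t_{\rho0}$. By~\eqref{eq:balanced}, the number of other leaves of $t_\rho$ on either side of the pivot is at most
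\[
|t_{\rho1}|/2+b/10\le2^ib/4+3b/20\le2^ib/3 .
\]
So what remains of each flank embeds in $V_i$.
\end{proof}

Define $\pi_0=3Kb^s$ and $\pi_i=\gamma\bigl(\pi_{i-1}+2K(2^ib/3)^s\bigr)$. By~\eqref{eq:spine}, the cost of $P_\sigma$ is at most $\pi_{|\sigma|}$. For $|\sigma|=8$, we have $|P_\sigma(k)|\le\pi_8\mu^k$ for all $k\ge0$, and the two flanks together cost at most $\pi_8/\gamma$. Unfolding the recurrence gives
\begin{equation}\label{eq:pi}
\pi_8\le\bigl(3c^{-8}+16(2/3)^s\bigr)K(n/2)^s .
\end{equation}
Let $Z(\ell)$ be the concatenation of $U_b(\ell)$ and of both flanks at level $\ell$ of every $P_\sigma$ with $|\sigma|=8$. Then
\begin{equation}\label{eq:Z}
\gamma\|Z\|\le\gamma Kb^s+2^8\pi_8=O\bigl(K(n/2)^s\bigr).
\end{equation}

\subsubsection*{The second tree}

For $y\in\{0,1\}^9$, let $\sigma(y)=(y_1\oplus y_9,\dots,y_8\oplus y_9)$. Two distinct words have the same image only if they are complementary. Hence $\sigma$ maps each half-cube $\{y:y_i=0\}$ and $\{y:y_i=1\}$ bijectively onto $\{0,1\}^8$.

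Let $k$ be a positive multiple of $9$. For words $x$ of length at most $9$ we define trees $Q_x$ of height $\ell=k-|x|$ by
\[
Q_x=\begin{cases}
P_{\sigma(x)}(\ell)&\text{if }|x|=9,\\
Z(\ell)\node{Q_{x0}}Z(\ell)\ Z(\ell)\node{Q_{x1}}Z(\ell)&\text{if }|x|<9.
\end{cases}
\]
We write $Q(k)$ for the tree indexed by the empty word. Let $M$ be the spine whose left flanks are $Z(\ell)$, and whose right flanks are $Z(\ell)Q(\ell)$ if $9$ divides $\ell$ and $Z(\ell)$ otherwise.

\begin{lemma}\label{lem:heavy}
If $9$ divides $h$, every $9$-heavy tree $t$ of height $h$ with $|t|\le n$ embeds in $M(h)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the level of the node $t_0t_1$. Let $k$ be the least multiple of $9$ with $k\ge\ell$, and let $i=k-\ell+1$.

Consider the $2^8$ pairs $(y,y')$ of words of length $9$ that differ only in position $i$, with $y_i=0$. Each block occurs exactly once among the pairs $(t_{0\sigma(y)},t_{1\sigma(y')})$. So for some pair the two blocks have at most $n/2^8=2b$ leaves in total. Both have more than $m$ leaves, hence both have fewer than $2b-m=m'$. By Lemma~\ref{lem:pattern},
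\[
t_0t_1\preceq P_{\sigma(y)}(\ell)\,P_{\sigma(y')}(\ell).
\]

Let $x$ be the common prefix of $y$ and $y'$ of length $i-1$, so that $Q_x$ has height $\ell$. The path from $Q_x$ down to $Q_y=P_{\sigma(y)}(k-9)$ has a copy of $Z$ on both sides at every level, and $Z$ contains the flanks of $P_{\sigma(y)}$. Therefore $P_{\sigma(y)}(\ell)\preceq Z(\ell)\node{Q_{x0}}Z(\ell)$, and likewise for $y'$ and $Q_{x1}$. This gives $t_0t_1\preceq Q_x$.

Finally, the path from the root of $M(h)$ down to $Q_x$ also has a copy of $Z$ on both sides at every level above $\ell$. These copies accommodate the at most $b/10$ leaves of $t$ outside $t_0t_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:upper}]
Suppose that $9$ divides $h$. By Lemmas~\ref{lem:light} and~\ref{lem:heavy}, the tree $J_9(h)M(h)$ is $(n,h)$-universal. We have $|Q(k)|\le2^9\pi_8\mu^{k-9}+2^{11}\|Z\|\mu^k$. Only one level in nine carries a tree $Q(k)$, and
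\[
\sum_{k=9,18,\dots,h}\mu^{k-9}\le\frac19\sum_{\ell=1}^h\mu^\ell\le\frac{\gamma\mu^h}{9}.
\]
With~\eqref{eq:pi} and~\eqref{eq:Z} we obtain
\[
|M(h)|\le\Bigl(\tfrac19\,2^9\gamma\pi_8+O(\gamma\|Z\|)+1\Bigr)\mu^h\le\Bigl(\tfrac13(2/c)^9+o(1)\Bigr)Kn^s\mu^h .
\]
Adding~\eqref{eq:J} yields $u(n,h)\le\bigl(\frac23\,2^{9/16}+o(1)\bigr)Kn^s\mu^h$. For general $h$, rounding up to a multiple of $9$ costs a factor at most $\mu^8=1+o(1)$. Since $\frac23\,2^{9/16}<0.99$, the induction closes when $s_0$ is large enough.
\end{proof}

\subsubsection*{Analysis of the upper bound}

\begin{corollary}\label{cor:upper}
There is a constant $C$ such that for all $n\ge C$ and $h\ge C\log n$,
\[
u(n,h)\le h\,n^{15/16}B\le4h^2n^{-1/16}f(n,h).
\]
\end{corollary}

\begin{proof}
Let $q=p+1$, and choose $s$ with $2^{15/16-s}=q/(h+q)$. Then $s\ge s_0$ if $C$ is large. As $n<2^q$, Theorem~\ref{thm:upper} and Stirling's formula give
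\[
u(n,h)\le2^{10}\,2^{15q/16}\,\frac{(h+q)^{h+q}}{q^qh^h}=O\left(n^{15/16}\sqrt q\,\binom{h+q}{q}\right).
\]
Since $\binom{h+q}{q}=O(hB/q)$, the first inequality holds for large $n$. The second follows from~\eqref{eq:f}.
\end{proof}

\subsection{A stronger lower bound}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that for all $n\ge C$ and $h\ge C\log n$,
\[
u(n,h)\ge n^{1/4}B/h .
\]
If moreover $n\ge\frac32\,2^p$, then $u(n,h)\ge n^{1/4}B$.
\end{theorem}

The bound $B$ does not use the order of the children. To exploit the order, we cut each node at one of its children, and look for one tree that the left parts miss and another that the right parts miss. Such a cut also underlies the case $h=2$ in~\cite{AEPV18}. Here we give the two sides unequal weights, and average over all choices of weights.

Fix an integer $r\ge2$, to be chosen later independently of $n$ and $h$. Let $k_0=2^r(p+1)$; we may assume $h\ge k_0+p$. For a forest $\F$ of height $k$, let $\kappa(\F)$ be the least size of a non-empty tree of height $k$ not contained in $\F$, or $n+1$ if that is smaller.

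A \emph{scheme} is a set $\beta$ of levels above $k_0$, together with a number $\lambda_\ell\in(0,1)$ for each $\ell\in\beta$. It assigns a weight $w(v)$ to each node $v$ of level $\ell\ge k_0$. If $\ell=k_0$ then $w(v)=|v|$. Otherwise, let $w_1,\dots,w_N$ be the weights of the children, in order. We set $w(v)=w_1+\dots+w_N$ if $\ell\notin\beta$, and $w(v)=\phi_{\lambda_\ell}(w_1,\dots,w_N)$ if $\ell\in\beta$, where
\[
\phi_\lambda(w_1,\dots,w_N)=\min_{1\le i\le N}\left(\frac{w_1+\dots+w_{i-1}}{\lambda}+\frac{w_{i+1}+\dots+w_N}{1-\lambda}\right).
\]
The weight of a forest is the sum of the weights of its members. Define
\[
\theta(\lambda)=\frac12\left(\frac{\lambda^{1/(r-1)}+(1-\lambda)^{1/(r-1)}}{2}\right)^{r-1}.
\]
H\"older's inequality states that for all $x,y\ge0$,
\begin{equation}\label{eq:holder}
x^{1/r}+y^{1/r}\le2\left(\theta(\lambda)\Bigl(\frac x\lambda+\frac y{1-\lambda}\Bigr)\right)^{1/r}.
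\end{equation}

The first lemma says that a forest of small weight misses a small tree.

\begin{lemma}\label{lem:miss}
Let $\F$ be a forest of height $k\ge k_0$. Consider a scheme with $\beta\subseteq[k_0+1,k]$, and let $\Theta=\prod_{\ell\in\beta}\theta(\lambda_\ell)$. Then
\[
\kappa(\F)\le2^{|\beta|}\Bigl(1+2\bigl(\Theta\,w(\F)\bigr)^{1/r}\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Let $k=k_0$, and let $W=w(\F)$ be the number of leaves. If $W=0$ then $\kappa(\F)=1$. Otherwise let $j$ be the least integer with $2^{rj}>W$, so that $2^j\le2W^{1/r}$. If $j\le p+1$, then $\binom{k_0}{j}\ge(k_0/j)^j>W$, and by Lemma~\ref{lem:count} the forest misses some $D_{\beta'}$ with $|\beta'|=j$. If $j>p+1$, then $n+1\le2^j$. In both cases $\kappa(\F)\le2^j$.

Let $k>k_0$. If $k\notin\beta$, we apply the induction hypothesis to the forest of all children of members of $\F$. It has the same weight as $\F$, and if it misses $t$ then $\F$ misses $\node{t}$.

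If $k\in\beta$, cut each member of $\F$ at a child attaining the minimum in $\phi_{\lambda_k}$. Let $\mathcal L$ be the forest of all children strictly to the left of a cut, and $\mathcal R$ that of all children strictly to the right. Then
\[
w(\F)=\frac{w(\mathcal L)}{\lambda_k}+\frac{w(\mathcal R)}{1-\lambda_k}.
\]
Any embedding of $\node{t_0}\node{t_1}$ in a member of $\F$ sends $t_0$ to the left of the cut or $t_1$ to the right of it. So if $\mathcal L$ misses $t_0$ and $\mathcal R$ misses $t_1$, then $\F$ misses $\node{t_0}\node{t_1}$. Hence $\kappa(\F)\le\kappa(\mathcal L)+\kappa(\mathcal R)$. We conclude by the induction hypothesis and~\eqref{eq:holder}.
\end{proof}

The second lemma says that a small tree cannot have large weight for all schemes.

\begin{lemma}\label{lem:average}
For every non-empty tree $T$ of height $k\ge k_0$,
\[
\sum_{\beta\subseteq[k_0+1,k]}2^{-|\beta|}\int_{(0,1)^\beta}\sqrt{w(T)}\;d\lambda\ \le\ |T|,
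\]
where $w$ is the weight given by the scheme $(\beta,\lambda)$.
\end{lemma}

\begin{proof}
For $x,y\ge0$, splitting the integral at $\lambda=x/(x+y)$ gives the identity
\begin{equation}\label{eq:identity}
\frac12\int_0^1\sqrt{\min\Bigl(\frac x\lambda,\frac y{1-\lambda}\Bigr)}\;d\lambda=\sqrt x+\sqrt y-\sqrt{x+y}.
\end{equation}
We deduce that
\begin{equation}\label{eq:node}
\sqrt{w_1+\dots+w_N}+\frac12\int_0^1\sqrt{\phi_\lambda(w_1,\dots,w_N)}\;d\lambda\le\sqrt{w_1}+\dots+\sqrt{w_N}.
\end{equation}
This is clear for $N=1$. For $N\ge2$, put $x=w_1+\dots+w_{N-1}$ and $y=w_N$. We may cut at the last child, or keep a best cut for the first $N-1$ children. Therefore
\[
\phi_\lambda(w_1,\dots,w_N)\le\phi_\lambda(w_1,\dots,w_{N-1})+\min\Bigl(\frac x\lambda,\frac y{1-\lambda}\Bigr).
\]
Now~\eqref{eq:node} follows by induction on $N$, using~\eqref{eq:identity} and the subadditivity of the square root.

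For $k=k_0$ the lemma reads $\sqrt{|T|}\le|T|$. For $k>k_0$, apply~\eqref{eq:node} at the root, then sum and integrate over the schemes on the lower levels. This bounds the left-hand side for $T$ by the sum of the left-hand sides for its children.
\end{proof}

\subsubsection*{Analysis of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=p$ if $n\ge\frac32\,2^p$, and $q=p-1$ otherwise. In both cases $n\ge\frac32\,2^q$. Let $T$ be $(n,h)$-universal, so that $\kappa(T)=n+1$. For every scheme with $|\beta|=q$, Lemma~\ref{lem:miss} gives $(\Theta\,w(T))^{1/r}\ge1/4$, that is, $\sqrt{w(T)}\ge2^{-r}\Theta^{-1/2}$. Lemma~\ref{lem:average} then yields
\[
|T|\ge2^{-r}\binom{h-k_0}{q}I_r^{\,q},\qquad\text{where}\quad I_r=\frac12\int_0^1\theta(\lambda)^{-1/2}\,d\lambda .
\]
As $r\to\infty$, the power mean $2\theta(\lambda)$ decreases to the geometric mean $\sqrt{\lambda(1-\lambda)}$. By monotone convergence,
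\[
I_r\longrightarrow\frac1{\sqrt2}\int_0^1\bigl(\lambda(1-\lambda)\bigr)^{-1/4}d\lambda=\sqrt{2/\pi}\;\Gamma(3/4)^2=1.1981\ldots
\]
We fix $r$ with $I_r\ge1.195$. Since $k_0=O(\log n)$, for $C$ large enough we have
\[
\binom{h-k_0}{q}\ge\Bigl(1-\frac{k_0+q}{h}\Bigr)^q\binom{h+q-1}{q}\ge\Bigl(\frac{1.19}{1.195}\Bigr)^q\binom{h+q-1}{q}.
\]
The last binomial coefficient equals $B$ if $q=p$, and is at least $B/h$ if $q=p-1$. Finally $1.19>2^{1/4}$, so $2^{-r}\,1.19^{\,q}\ge n^{1/4}$ for large $n$.
\end{proof}

\section{Very tall trees}\label{sec:tall}

\begin{theorem}\label{thm:tall}
Let $n=2^{p+1}-1$ with $p\ge1$.
\begin{enumerate}
\item If $h/(np)\to\infty$, then $u(n,h)/f(n,h)\to1$.
\item If $h\ge8p^2$, then $u(n,h)=\Omega\bigl(\min(n,h/p)\,B\bigr)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

The succinct tree for $2n'+1$ has two $n'$-universal flanks at every level. The next lemma shows that in a tall tree this expense can hardly be avoided.

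\begin{lemma}\label{lem:double}
Let $1\le q\le k_0<h$ be integers and let $0<\eps\le1$. Put $n'=2^q-1$ and $N=\binom{k_0}{q}$. Suppose that $0\le z_k\le\min(z,u(n',k))$ for all $k_0<k\le h$. Then
\[
2\sum_{k=k_0+1}^hz_k\le\Bigl(1+\eps+\frac{4z}{\eps N}\Bigr)\,u(2n'+1,h).
\]
\end{lemma}

\begin{proof}
Let $T$ be $(2n'+1,h)$-universal, and let $\beta$ be a uniformly random $q$-subset of $[1,k_0]$. Fix a level $k>k_0$. Give a child of a level-$k$ node one mark if some sibling on its left contains $D_\beta$, and one mark if some sibling on its right does. The \emph{mass} of a mark is the size of the marked child.

For every tree $t$ of height $k$ with $n'$ leaves, both $\node{D_\beta}\,t$ and $t\,\node{D_\beta}$ have $2n'+1$ leaves, so they embed in level-$k$ nodes of $T$. Thus the children carrying a mark of either given kind, listed in order, form an $(n',k)$-universal tree. The total mass at level $k$ is therefore at least $2z_k$, whatever $\beta$ is.

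Call a node \emph{large} if it has more than $\eps N$ leaves, and \emph{small} otherwise. Call a level \emph{crowded} if some node at that level has two large children. The minimal large nodes are disjoint, so at most $|T|/(\eps N)$ levels are crowded.

Let $X_k$ be the total size of the small children of large level-$k$ nodes. These children are disjoint over all $k$, so $\sum_kX_k\le|T|$. Let $Y_k$ be the expected mass on the children of small level-$k$ nodes. By Lemma~\ref{lem:count}, a forest with $W$ leaves contains $D_\beta$ with probability at most $W/N$. So $NY_k$ is at most the number of ordered pairs of distinct leaves whose lowest common ancestor is a small node at level $k$. It follows that $\sum_kY_k\le\eps|T|$.

Suppose that $k$ is not crowded. With probability at least $1-X_k/N$, no small child of a large level-$k$ node contains $D_\beta$. In that case at most one child of each large level-$k$ node contains $D_\beta$, namely its large child. The mass on the children of these nodes is then at most $X_k$. Taking expectations gives
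\[
2z_k\le X_k+Y_k+2zX_k/N .
\]
We sum over the levels that are not crowded, and use $2z_k\le2z$ on the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
Fix an integer $\Delta>p$. Let $E_q(k)=(k-\Delta)^q/q!$ for $k>\Delta$, and $E_q(k)=0$ otherwise. Note that $E_q(k)-E_q(k-1)\le E_{q-1}(k)$. Let $\eps_q=(2^q/(\Delta-p))^{1/3}$. We claim that for all $0\le q\le p$ and all $h\ge1$,
\begin{equation}\label{eq:tall}
u(2^{q+1}-1,h)\ge(1-20\eps_q)\,2^qE_q(h).
\end{equation}
This is clear for $q=0$. For $q\ge1$ we may assume $\eps=\eps_q<1/20$ and $h>\Delta$. We apply Lemma~\ref{lem:double} with
\[
k_0=\Delta+\floor{\eps^{1/q}(h-\Delta)},\qquad z_k=(1-16\eps)2^{q-1}E_{q-1}(k),\qquad z=2^{q-1}E_{q-1}(h).
\]
The induction hypothesis permits this choice because $20\eps_{q-1}\le16\eps$. On the one hand,
\[
\sum_{k=k_0+1}^hE_{q-1}(k)\ge E_q(h)-E_q(k_0)\ge(1-\eps)E_q(h).
\]
On the other hand, keeping one term of a binomial expansion,
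\[
q!\,N\ge\bigl(\Delta-p+\eps^{1/q}(h-\Delta)\bigr)^q\ge q(\Delta-p)\,\eps\,(h-\Delta)^{q-1}.
\]
This gives $4z/(\eps N)\le2^{q+1}/(\eps^2(\Delta-p))=2\eps$. As $(1-16\eps)(1-\eps)/(1+3\eps)\ge1-20\eps$, the claim follows.

\vskip1em
For the first item take $\Delta=\lceil\sqrt{nh/p}\,\rceil$. Then $\Delta/n\to\infty$ and $p\Delta/h\to0$, so~\eqref{eq:tall} gives $u(n,h)\ge(1-o(1))2^ph^p/p!$. Since $p^2/h\to0$, formula~\eqref{eq:f} gives $f(n,h)=(1+o(1))2^ph^p/p!$.

\vskip1em
For the second item take $\Delta=p+\lceil h/(4p)\rceil$. Let $q\le p$ be the largest non-negative integer with $\eps_q\le1/40$, or $q=0$ if there is none. Then $2^q=\Omega(\min(n,h/p))$, and $u(2^{q+1}-1,k)\ge2^{q-1}E_q(k)$ for all $k$.

We pass from $q$ to $p$ by an argument from~\cite{Fij18}. In a $(2n'+1,k)$-universal tree, the level-$1$ nodes are the leaves of a $(2n'+1,k-1)$-universal tree. Those with at least two children are the leaves of an $(n',k-1)$-universal tree. Hence $u(2n'+1,k)\ge u(2n'+1,k-1)+u(n',k-1)$, and so $u(2n'+1,k)\ge\sum_{1\le k'<k}u(n',k')$. Applying this $p-q$ times gives
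\[
u(n,h)\ge2^{q-1}E_p(h-p+q)\ge2^{q-1}(h-\Delta-p)^p/p! .
\]
Since $h\ge8p^2$, we have $\Delta+p\le5h/(8p)$ and $B\le e^{1/8}h^p/p!$. The right-hand side is therefore $\Omega(2^qB)$.
\end{proof}

\section{Perspectives}

Our bounds carry over to automata. Call a safety automaton over $2h$ priorities \emph{separating} if it rejects every word violating the parity condition, and accepts every path of every edge-labelled graph with at most $n$ vertices and only even cycles. The least number of states of such an automaton is $u(n,h)$, by~\cite{CDFJLP19} and~\cite[Theorem~1]{CF18}. So the best known upper and lower bounds for these automata also improve by a power of $n$. For value iteration, the new trees reduce the bound on the number of lifts; we have not studied the time needed to perform one lift in them.

\vskip1em
We have not determined the true exponent. When $h/\log n\to\infty$ and $h=n^{o(1)}$, the quantity $\log(u(n,h)/B)/\log n$ lies between $1/4-o(1)$ and $15/16+o(1)$, and we have no reason to believe that either end is sharp. Does it converge, and to what?

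The constants $C$ in Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} are large, and these results say nothing about smaller heights. In particular, the conjecture holds for $h=2$ and fails for $h=9$, and we do not know the least height at which it fails.

\end{document}
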